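# Majoron decay in non-uniform matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massless majoron decays into neutrinos in matter of constant density. When the density varies, the usual practice is to integrate the constant-density width along the path. Here the decay probability is calculated for an arbitrary density profile and any number of massive, mixed Majorana neutrinos, in all helicity channels. In a finite body the energy threshold disappears, and both neutrino and antineutrino pairs are produced. Three results are proved for all profiles. The high-energy lepton asymmetry is a fixed function of the column densities. The probability integrated with weight $d\omega/\omega^2$ is exactly quadratic in the matter potential. The error of the usual prescription obeys an explicit bound, which justifies it at stellar densities, whereas in the Earth it can fail even in order of magnitude.

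---

**1.** The matter potential $V$ [1] has opposite signs for a neutrino $\nu$ and an antineutrino $\tilde\nu$. This opens the decay $\nu\to\tilde\nu\chi$ [2], where $\chi$ is the majoron [3]. It also makes the majoron itself unstable, as remarked in ref. [4]. Berezhiani and Rossi [5] calculated the widths of this matter induced decay (MID) for uniform matter and unmixed neutrinos. For one flavour they found that $\chi\to2\tilde\nu$ occurs for $V>0$ above the energy $\omega=m^2/V$, with a width that tends to $g^2V/8\pi$.

Later studies of supernovae [6, 7, 8] and of high-energy neutrinos [9] include three flavours, but they still use widths evaluated at the local density. We know of no calculation of the MID that goes beyond this. The step is not automatic, because the pair forms over a distance of order $1/V$, which is thousands of kilometres in rock.

In this letter the restriction to constant density is removed. The general probabilities are given by eq. (10), which contains the widths of ref. [5] as a special case. Its main consequences are the high-energy law (12), the sum rule (15), (18) and the error bound (19).

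The light-front technique that we use is standard [10], and has been applied to splittings in finite media and at bubble walls [11]. The analogous emission of photons by neutrinos at a boundary was studied in refs. [12]. For one flavour our Fourier integrals turn out to be of the kind that count the excitations made by a voltage pulse in a conductor. In that problem the logarithm for non-integer flux and the special role of Lorentzian pulses are known [13]. The sum rule is modelled on Baldin's [14].

We work at lowest order in the majoron coupling, with ultra-relativistic neutrinos, and neglect absorption and Pauli blocking. Along the majoron path the potential is piecewise smooth and vanishes outside $0\le z\le L$. The neutrino masses are non-zero and the majoron mass satisfies $0\le M<2m_{\min}$, so the majoron is stable in vacuum. Eq. (10) is derived under these assumptions in the Appendix. The three results just listed follow from it without further approximation.

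---

**2.** We begin with one Majorana neutrino of mass $m$, the coupling $\frac{i}{2}g\chi\bar\Psi\gamma^5\Psi$, and $M=0$. Let $x$ and $\bar x=1-x$ be the energy fractions of the two final particles. The width of ref. [5] can be written as

$$
\Gamma(V)=\frac{g^2}{16\pi}\int_0^1dx\,(2V-\mu)_+\,,\qquad \mu=\frac{m^2}{2\omega x\bar x}, \tag{1}
$$

where $(\cdot)_+$ denotes the positive part.

For a general profile, define the phase factor of the pair and its Fourier transform at $k\neq0$:

$$
u(z)=\exp\Big(-2i\int_{-\infty}^zV\,dz'\Big),\qquad 
\hat u(k)=\int e^{ikz}u\,dz=\frac2k\int e^{ikz}Vu\,dz . \tag{2}
$$

Let $P_+$ and $P_-$ be the probabilities of $\chi\to2\tilde\nu$ and $\chi\to2\nu$. For one flavour the result of the Appendix is

$$
P_\pm=\frac{g^2}{32\pi^2}\int_0^1dx\int_\mu^\infty dk\,(k-\mu)\,|\hat u(\pm k)|^2
=\int_0^\infty\frac{dk}{2\pi}\,|\hat u(\pm k)|^2\,\Gamma(k/2). \tag{3}
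$$

Thus the uniform width must be averaged over the power spectrum of $u$, rather than over the values of $V$. In a long uniform medium $|\hat u|^2\to2\pi L\,\delta(k-2V)$, and eq. (1) is recovered.

For a finite body, $k\hat u(k)$ is an entire function that is not identically zero. Hence $P_+$ and $P_-$ are both positive at every energy. Neither the threshold nor the selection of one channel by the sign of $V$ survives.

For a long medium of period $d$ and mean potential $\bar V$, write $u=e^{-2i\bar Vz}\sum_nc_ne^{-2\pi inz/d}$. The total width is then $\sum_n|c_n|^2\,\Gamma(|\bar V+\pi n/d|)$. Since $|u|=1$ and $iu'=2Vu$, the weights $|c_n|^2$ sum to one and the mean of $\bar V+\pi n/d$ is $\bar V$. The function $\Gamma(|V|)$ is convex, so the total width is at least $\Gamma(|\bar V|)$. At a given mean potential, uniform matter therefore gives the slowest decay.

Two profiles can be treated explicitly. For a slab of constant potential, with $\varphi=2VL$ and $y=kL$,

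$$
k|\hat u(\pm k)|^2dk=\frac{2\varphi^2\,[1-\cos(y\mp\varphi)]}{y\,(y\mp\varphi)^2}\,dy . \tag{4}
$$

When $m^2L/\omega\to0$, the factor $k-\mu$ in eq. (3) acts as a lower cutoff at $k=e\mu$. Also $\int_0^1\ln\mu\,dx=2+\ln(m^2/2\omega)$. Splitting eq. (4) into partial fractions, we obtain in this limit

$$
P_\pm=\frac{g^2}{16\pi^2}\Big[(1-\cos\varphi)\Big(\ln\frac{2\omega}{m^2L}-4-\gamma_E\Big)+{\rm Cin}\,\varphi+\varphi\,{\rm Si}\,\varphi\pm\frac\pi2(\varphi-\sin\varphi)\Big]. \tag{5}
$$

Here $\gamma_E$ is Euler's constant, ${\rm Si}\,\varphi=\int_0^\varphi\sin s\,ds/s$ and ${\rm Cin}\,\varphi=\int_0^\varphi(1-\cos s)\,ds/s$. The familiar term $g^2VL/8\pi$ emerges in $P_+$ only for $\varphi\gg1$.

Eq. (3) also applies to the Lorentzian $V=a/(z^2+a^2)$, although this profile has infinite extent. Here $u=(z+ia)/(z-ia)$ and $\hat u(k)=-4\pi a\,e^{-ka}\theta(k)$. At all energies,

$$
P_-=0,\qquad P_+=\frac{g^2}{8}\int_0^1dx\,\exp\Big(-\frac{m^2a}{\omega x\bar x}\Big). \tag{6}
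$$

---

**3.** We now turn to $N$ Majorana neutrinos and work in the mass basis, $m={\rm diag}(m_i)$. The potential $V(z)$ is a Hermitian matrix. The coupling $G$ is a complex symmetric matrix, normalized so that the field-dependent mass is $m+G\chi$. The previous case is $G=ig$.

The flavour state of a pair is an $N\times N$ matrix $X$, with scalar product $\langle X,Y\rangle={\rm Tr}\,X^\dagger Y$. Define three Hermitian operators on these matrices, and one further matrix $w$:

$$
\begin{aligned}
&(\mathcal MX)_{ij}=\Big(\frac{m_i^2}{2x}+\frac{m_j^2}{2\bar x}-\frac{M^2}{2}\Big)X_{ij},\qquad w=\bar x\,mG^*-x\,Gm,\\
&\mathcal VX=V^TX+XV,\qquad \mathcal V_0X=V^TX-XV^T .
\end{aligned}\tag{7}
$$

The operator $\mathcal M$ is positive. The ratio of its largest to its smallest eigenvalue is at most $r=m_{\max}^2/(m_{\min}^2-M^2/4)$, for all $x$.

Put $\lambda=1/\omega$ and $\kappa=|q|^2/(2\omega x\bar x)$, where $q$ is the transverse momentum of either particle. The pair evolves according to

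$$
iU'=(\Delta-\mathcal V(z))\,U,\qquad U(0)=1,\qquad\Delta=\kappa+\lambda\mathcal M, \tag{8}
$$

and its production amplitude is

$$
A(\kappa,\lambda)=\int_{-\infty}^\infty U^\dagger G\,dz=\int_0^LU^\dagger\,\mathcal V\,\Delta^{-1}G\,dz . \tag{9}
$$

The second form follows from $U^\dagger G=-i(U^\dagger\Delta^{-1}G)'+U^\dagger\mathcal V\Delta^{-1}G$. The total derivative drops out when the coupling is switched on and off adiabatically.

Let $A_0$ be the same amplitude with $(\mathcal V,G)$ replaced by $(\mathcal V_0,w)$, and let $P_0$ be the probability of $\chi\to\tilde\nu\nu$. Summed over final flavours, the probabilities are

$$
\boxed{\;\frac{dP_\pm}{dx}=\frac1{32\pi^2}\int_0^\infty\!\kappa\,d\kappa\,\|A(\pm\kappa,\pm\lambda)\|^2,\qquad
\frac{dP_0}{dx}=\frac{\lambda}{32\pi^2x\bar x}\int_0^\infty\! d\kappa\,\|A_0(\kappa,\lambda)\|^2\;} \tag{10}
$$

For one flavour $\mathcal V_0=0$, so $P_0=0$, and eq. (3) follows with $k=\kappa+\mu$.

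In a long uniform medium the $z$ integral gives delta functions, and the widths are

$$
\frac{d\Gamma_\pm}{dx}=\frac{\langle G,(\pm\mathcal V-\lambda\mathcal M)_+G\rangle}{16\pi},\qquad
\frac{d\Gamma_0}{dx}=\frac{\lambda\,\langle w,\theta(\mathcal V_0-\lambda\mathcal M)\,w\rangle}{16\pi x\bar x}. \tag{11}
$$

Take two unmixed neutrinos with $G=ig\sigma_1$, so that $|w_{12}|=g(\bar xm_1+xm_2)$. Integrating eq. (11) over $x$ then gives the general widths for $\chi\to\tilde\nu_1\tilde\nu_2$ and $\chi\to\tilde\nu_1\nu_2$ of ref. [5].

***The high-energy limit.*** Let $S(z)$ solve eq. (8) with $\Delta=0$, and write $S=S(L)$. For any masses and mixing, as $\omega\to\infty$,

$$
\begin{aligned}
P_+-P_-&\to\frac1{16\pi}\Big[\int\langle G,\mathcal VG\rangle\,dz-{\rm Im}\langle G,SG\rangle\Big],\\
P_\pm&=\frac{\|(S-1)G\|^2}{32\pi^2}\,\ln\omega+O(1).
\end{aligned}\tag{12}
$$

For standard interactions $V$ is diagonal in the flavour basis. With $\varphi_{\alpha\beta}=\int(V_\alpha+V_\beta)\,dz$, eq. (12) becomes

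$$
\begin{aligned}
P_+-P_-&\to\frac1{16\pi}\sum_{\alpha\beta}|G_{\alpha\beta}|^2\,(\varphi_{\alpha\beta}-\sin\varphi_{\alpha\beta}),\\
P_\pm&=\frac{\ln\omega}{8\pi^2}\sum_{\alpha\beta}|G_{\alpha\beta}|^2\sin^2\frac{\varphi_{\alpha\beta}}2+O(1).
\end{aligned}\tag{13}
$$

Only the column densities enter. The local prescription misses both the sine term and the logarithm.

To prove this, write $A=B\Delta^{-1}G$ with $B=\int U^\dagger\mathcal V\,dz$. Below, $c$ denotes constants independent of $\kappa$, $\lambda$ and $x$. At $\Delta=0$ one has $B=i(S^\dagger-1)$. Duhamel's formula gives $\|U(z)-S(z)\|\le L\|\Delta\|$ inside the body, so $B$ differs from this value by at most $c\|\Delta\|$. Hence, for $\kappa,\lambda>0$,

$$
\Big|\,\kappa\|A(\pm\kappa,\pm\lambda)\|^2-\kappa\|(S-1)\Delta^{-1}G\|^2\Big|\le c\,\kappa\,\|\Delta\|\,\|\Delta^{-1}\|^2\le c\,r. \tag{14}
$$

For large $\kappa$, expand $G$ in eigenvectors of $\mathcal M$. Each term of $A$ is $(\kappa+\lambda\mathcal M_{ij})^{-1}$ times the Fourier transform of a function whose $L^2$ norm does not depend on $\lambda$ or $x$. By Plancherel's theorem, the region $\kappa>\kappa_1$ contributes at most $c/\kappa_1$ to $dP_\pm/dx$.

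Let $\mu_1$ be the smallest eigenvalue of $\lambda\mathcal M$. Then $\Delta^{-1}$ differs from $(\kappa+\mu_1)^{-1}$ by at most $r\mu_1/(\kappa+\mu_1)^2$. The second term in eq. (14), integrated up to $\kappa_1$, is therefore

$$
\|(S-1)G\|^2\ln(1+\kappa_1/\mu_1)+O(1).
$$

Integration over $x$ gives the second line of eq. (12).

This term is the same in both channels. The integrand of $P_+-P_-$ is thus bounded, with uniformly small tails, and we may set $\lambda=0$ in it. With $Y(z)=S^\dagger(z)G$, we have $A(\kappa,0)=(i/\kappa)\int e^{i\kappa z}Y'dz$. Using $\int_0^\infty\sin(\kappa\tau)\,d\kappa/\kappa=\frac\pi2\,{\rm sgn}\,\tau$,

$$
\begin{aligned}
32\pi^2(P_+-P_-)&\to i\pi\iint{\rm sgn}(z-z')\,\langle Y'(z'),Y'(z)\rangle\,dz\,dz'\\
&=i\pi\int\langle 2Y(z)-Y(0)-Y(L),\,Y'(z)\rangle\,dz .
\end{aligned}
$$

Now insert $\langle Y,Y'\rangle=-i\langle G,\mathcal VG\rangle$, $Y(0)=G$ and $Y(L)=S^\dagger G$. This gives the first line of eq. (12).

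The opposite-helicity channel has a finite limit. Put $\kappa=\lambda\xi$ and $\Omega=\xi+\mathcal M$, and let $S_0$ be the analogue of $S$ for $\mathcal V_0$. Since $\lambda\|A_0\|\le c\|\Omega^{-1}\|$, dominated convergence gives

$$
P_0\to\frac1{32\pi^2}\int_0^1\frac{dx}{x\bar x}\int_0^\infty d\xi\,\|(S_0-1)\Omega^{-1}w\|^2 .
$$

For two degenerate unmixed neutrinos with $G=ig\sigma_1$ and $M=0$, this equals $\frac{g^2}{2\pi^2}\sin^2\big[\frac12\int(V_1-V_2)\,dz\big]$. It is independent of the mass, although the uniform width in this channel vanishes as $m\to0$.

***The sum rule.*** For every profile,

$$
\begin{aligned}
\int_0^\infty\frac{d\omega}{\omega^2}(P_++P_-)&=\frac1{16\pi}\int dz\int_0^1dx\int_0^\infty\xi\,d\xi\;\|\Omega^{-1/2}\mathcal V(z)\,\Omega^{-1}G\|^2,\\
\int_0^\infty\frac{d\omega}{\omega^2}P_0&=\frac1{32\pi}\int dz\int_0^1\frac{dx}{x\bar x}\int_0^\infty d\xi\;\|\Omega^{-1/2}\mathcal V_0(z)\,\Omega^{-1}w\|^2 .
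\end{aligned}\tag{15}
$$

The probabilities contain all orders in $V$ and all interference between distant layers. Both effects cancel in these integrals.

The proof rests on a completeness relation. Let $iU_\lambda'=(\lambda\Omega-\mathcal V)U_\lambda$ with $\Omega>0$, and let $h(z)$ be bounded and supported in the body. Then

$$
\int_{-\infty}^\infty d\lambda\,\Big\|\int U_\lambda^\dagger h\,dz\Big\|^2=2\pi\int\langle h,\Omega^{-1}h\rangle\,dz . \tag{16}
$$

Indeed, the integrand on the left is $2\,{\rm Re}\,F(\lambda)$, where

$$
F(\lambda)=\iint_{z>z'}\langle h(z),U_\lambda(z,z')h(z')\rangle\,dz\,dz'
$$

and $U_\lambda(z,z')$ is the propagator from $z'$ to $z$. For ${\rm Im}\,\lambda\le0$ this propagator is a contraction, so $F$ is analytic and bounded there. Poisson's formula gives

$$
\pi y\,{\rm Re}\,F(-iy)=\int_{-\infty}^\infty\frac{y^2\,{\rm Re}\,F(\lambda)}{\lambda^2+y^2}\,d\lambda .
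$$

As $y\to\infty$, the right side tends to $\int{\rm Re}\,F\,d\lambda$ by monotone convergence. On the left, with $\tau=z-z'$, the propagator $U_{-iy}(z,z')$ differs from $e^{-y\Omega\tau}$ by at most $c\,\tau e^{-y\Omega_{\min}\tau}$. Hence $yF(-iy)\to\int\langle h,\Omega^{-1}h\rangle dz$, which proves eq. (16).

By eq. (9), $\lambda A(\lambda\xi,\lambda)=\int U_\lambda^\dagger h\,dz$ with $h=\mathcal V\Omega^{-1}G$, and $h$ does not depend on $\lambda$. Moreover $|d\omega|/\omega^2=|d\lambda|$ and $\kappa\,d\kappa=\lambda^2\xi\,d\xi$. In eq. (16), $P_+$ supplies the positive $\lambda$ axis and $P_-$ the negative one. This gives the first line of eq. (15).

For the second line, consider the map $X\to X^\dagger$. It exchanges $x$ and $\bar x$ in $\mathcal M$, reverses the sign of $\mathcal V_0$, and sends $w(x)$ to $-w(\bar x)$. So $\|A_0(-\kappa,-\lambda)\|$ at $x$ equals $\|A_0(\kappa,\lambda)\|$ at $\bar x$. After the $x$ integration, the positive $\lambda$ axis contributes half of eq. (16), as required.

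The integrals can be done for the true Goldstone boson, with $M=0$, $G=im/f$ and $w=-im^2/f$. Here $f$ is the scale of lepton number breaking. Put

$$
s=2x\bar x\xi,\qquad D_i=s+m_i^2,\qquad D_{ij}=s+\bar xm_i^2+xm_j^2 .
$$

The two lines of eq. (15) add up to the integral over $z$, $x$ and $s$ of

$$
\sum_{ij}\frac{x\bar x\,s}{8\pi f^2D_{ij}}\left[\Big|\frac{m_iV_{ij}}{D_i}+\frac{m_jV_{ij}^*}{D_j}\Big|^2+\frac{s\,(m_i^2-m_j^2)^2|V_{ij}|^2}{D_i^2D_j^2}\right]. \tag{17}
$$

The identity $m_i^2D_j^2+m_j^2D_i^2+s(m_i^2-m_j^2)^2=(m_i^2+m_j^2)D_iD_j$ reduces the bracket to $|m_iV_{ij}+m_jV_{ij}^*|^2/D_iD_j$. For $c=\bar xa+xb$ we also have

$$
\int_0^\infty\frac{x\bar x\,s\,ds}{(s+a)(s+b)(s+c)}=\frac{\bar x\,a\ln a+x\,b\ln b-c\ln c}{(a-b)^2}.
$$

Integrating over $x$, we find for the total probability $P=P_++P_-+P_0$

$$
\boxed{\;\int_0^\infty\frac{d\omega}{\omega^2}\,P=\frac1{8\pi f^2}\int dz\sum_{ij}|m_iV_{ij}+m_jV_{ij}^*|^2\;I(m_i^2,m_j^2)\;} \tag{18}
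$$

where

$$
I(a,b)=\frac{a^2-b^2-2ab\ln(a/b)}{4(a-b)^3},\qquad I(a,a)=\frac1{12a}.
$$

The right side depends on the masses only through their ratios. For one flavour it is $\int V^2dz/(24\pi f^2)$, with $f=m/g$.

As a check, eq. (6) gives $g^2/(48m^2a)$ for the left side, and $\int V^2dz=\pi/2a$ gives the same value on the right. Eq. (6) also tends to $g^2/8$ at high energy, as eq. (13) requires for $\varphi=2\pi$.

The relativistic formulas fail at $\omega\lesssim m$. That region makes a negligible contribution to the sum rule when $m\gg|V|,\,1/L$, as in terrestrial matter.

***The error of the local prescription.*** Let $v$ be the total variation of $V(z)$ in operator norm, jumps included, and put $\mu_0=(4m_{\min}^2-M^2)/2\omega$. Then

$$
\Big|P_\pm-\int\Gamma_\pm(z)\,dz\Big|\le\frac{{\rm Tr}\,G^\dagger G}{16\pi^2}\left[4\sqrt{Lv}+1+\ln\Big(1+\frac1{\mu_0^2L^2}\Big)\right]. \tag{19}
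$$

No assumption about adiabaticity or level crossings is needed. The coefficient of the logarithm is optimal, since eq. (12) attains it when $SG=-G$.

We give the proof for $P_+$; for $P_-$ replace $(\mathcal V,G)$ by $(-\mathcal V^*,G^*)$. Put $W(z)=\mathcal V(z)-\lambda\mathcal M$, and let $U(z_2,z_1)$ be the propagator at $\kappa=0$. Doing the $\kappa$ integral in eq. (10) first gives

$$
\frac{dP_+}{dx}=-\frac1{32\pi^2}\int dz\int\frac{d\tau}{(\tau-i0)^2}\,\langle G,U(z+\tau,z)\,G\rangle .
$$

If $U(z+\tau,z)$ is replaced by $e^{iW(z)\tau}$, the $\tau$ integral gives exactly the local width (11). In both expressions, after the $z$ integration, negative $\tau$ gives the complex conjugate of positive $\tau$. Their difference is therefore

$$
-\frac1{16\pi^2}\,{\rm Re}\int_0^\infty\frac{d\tau}{\tau^2}\int dz\,\langle G,R\,G\rangle,\qquad R=U(z+\tau,z)-e^{iW(z)\tau}.
$$

Only intervals $[z,z+\tau]$ that meet the body contribute. They are of two kinds.

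Suppose first that an endpoint lies inside the body. For given $\tau$, such $z$ have measure at most $2L$, and $\|R\|\le2$. Duhamel's formula also gives

$$
\int\|R\|\,dz\le\int_0^\tau ds\int\|W(z+s)-W(z)\|\,dz\le v\tau^2 ,
$$

which justifies dropping the $i0$. These intervals contribute to the bracket in eq. (19) at most

$$
\int_0^\infty\min(v\tau^2,4L)\,\frac{d\tau}{\tau^2}=4\sqrt{Lv}.
$$

Otherwise the interval covers the body. Write $z=-a$ and $z+\tau=L+b$, with $a,b>0$. Then

$$
R=e^{-i\lambda\mathcal Mb}\,\big[U(L,0)-e^{-i\lambda\mathcal ML}\big]\,e^{-i\lambda\mathcal Ma}.
$$

Since $\lambda\mathcal M\ge\mu_0$, we may rotate the contours, $a\to-ia$ and $b\to-ib$. The contribution is then at most

$$
2\int_0^\infty\frac{s\,e^{-\mu_0s}\,ds}{L^2+s^2}\le1+\ln\Big(1+\frac1{\mu_0^2L^2}\Big),
$$

as one sees by splitting the integral at $s=1/\mu_0$. Integration over $x$ completes the proof.

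---

**4.** The size of these effects can be seen in the one-flavour case. For $\nu_e$ in rock of density $2.8$ g/cm$^3$, with equal numbers of protons and neutrons, $V\simeq5.3\times10^{-14}$ eV and $1/V\simeq3700$ km. Take $L=1000$ km, $m=0.05$ eV and $\omega=1$ TeV. This energy is about twenty times the threshold of ref. [5], and $\varphi\simeq0.54$. The local prescription and eq. (5) give

$$
\begin{aligned}
\text{local:}&\quad P_+\simeq9\times10^{-3}g^2,&&P_-=0;\\
\text{eq. (5):}&\quad P_+\simeq3\times10^{-3}g^2,&&P_-\simeq2.5\times10^{-3}g^2 .
\end{aligned}
$$

The channel that is forbidden in uniform matter is almost as probable as the allowed one. The net lepton number produced is roughly twenty times smaller than the local estimate. In thinner bodies the discrepancy grows: by eq. (13), the asymmetry is $g^2\varphi^3/96\pi$ for small $\varphi$, instead of $g^2\varphi/16\pi$.

The opposite regime is reached for $V\sim1$ eV and $L\sim10$ km, values typical of a supernova core. Here $VL\sim5\times10^{10}$. If $v$ is no more than about $10|V|$, eq. (19) limits the relative error caused by density gradients to about $10^{-5}$, well above threshold. This statement concerns the gradients only. Collisions and Pauli blocking in the core must be treated separately.

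---

**5.** We have extended the majoron MID from uniform matter to an arbitrary profile with mixed, massive neutrinos. The threshold and the production of pairs of only one kind are properties of infinite uniform matter, and a finite body has neither. Two quantities remain simple for every profile: the high-energy asymmetry (12) and the energy integral (15). Eq. (19) says when the constant-density widths may be used for the equal-helicity channels.

The probabilities in the Earth are at most of order $g^2$, and we derive no new limit on the coupling from them. The calculation does not cover a strictly massless neutrino, a majoron that already decays in vacuum, or energies at which the body absorbs neutrinos, which for the Earth means above roughly 10 TeV.

---

## Appendix

We describe the neutrinos by left-handed two-component fields $\nu=(\eta,\psi)^T$, each component carrying a flavour index:

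$$
\mathcal L=\nu^\dagger(i\partial_t-i\boldsymbol\sigma\cdot\nabla-V)\nu-\big[\eta^T(m+G\chi)\psi+{\rm h.c.}\big]. \tag{A.1}
$$

Let the majoron move along $z$. Put $x^+=(t+z)/2$ and $x^-=t-z$, and write the transverse momentum as $p=p_x-ip_y$. Then

$$
\mathcal L=\psi^\dagger(i\partial_+-V)\psi+\eta^\dagger K\eta+\eta^\dagger J+J^\dagger\eta,
$$

$$
K=2i\partial_--V,\qquad J=p\,\psi+(m+G^*\chi)\psi^* .
$$

The field $\eta$ has no $x^+$ derivative and can be eliminated [10]. The Hamiltonian density for evolution in $x^+$ is then exactly

$$
\mathcal H=\psi^\dagger V\psi+J^\dagger K^{-1}J. \tag{A.2}
$$

We now make the usual high-energy approximations for a neutrino of energy $E$. First, $V$ is dropped from $K$, which is an error of relative order $V/E$. Second, $V$ is evaluated on the majoron path, with $z=x^+$. While it forms, the pair extends over about $1/E$ in $x^-$ and at most about $1/m$ transversely, and the density is taken to vary little over these distances. A jump in $V$ stands for a layer that is thin compared with the formation length. No expansion is made in $VL$ or in $m^2L/\omega$.

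Expand the field as

$$
\psi=\int\frac{dE\,d^2p}{(2\pi)^3}\Big[b\,e^{-iEx^-+i\mathbf p\cdot\mathbf x_\perp}+d^\dagger e^{iEx^--i\mathbf p\cdot\mathbf x_\perp}\Big],
$$

where $b$ annihilates $\nu$ and $d^\dagger$ creates $\tilde\nu$. The majoron modes carry an extra factor $1/\sqrt{2\omega}$. Let $J_0$ denote $J$ at $\chi=0$. Its annihilation part is $pb+md$ and its creation part is $-pd^\dagger+mb^\dagger$. On these two parts $K^{-1}$ equals $1/2E$ and $-1/2E$ respectively.

After normal ordering, the $b^\dagger d$ and $d^\dagger b$ terms in eq. (A.2) cancel. The one-particle Hamiltonians are

$$
H_\nu=\frac{|p|^2+m^2}{2E}+V,\qquad H_{\tilde\nu}=\frac{|p|^2+m^2}{2E}-V^T. \tag{A.3}
$$

The term linear in $\chi$ is $\chi\big[\psi^TG\,K^{-1}J_0+(K^{-1}J_0)^\dagger G^*\psi^*\big]$. Its pair-creating part, for particles 1 and 2 and with flavour indices contracted, is

$$
\chi\left[d_1^\dagger\,G\,\frac{p_2d_2^\dagger-m\,b_2^\dagger}{2E_2}+\frac{p_1^*b_1^\dagger+d_1^\dagger m}{2E_1}\,G^*\,b_2^\dagger\right]. \tag{A.4}
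$$

Set $E_1=x\omega$, $E_2=\bar x\omega$ and $p_1=-p_2=q$, and antisymmetrize the states of identical particles. The vertices for $\tilde\nu\tilde\nu$, $\nu\nu$ and $\tilde\nu\nu$ are respectively

$$
-\frac{q\,G}{2\omega x\bar x},\qquad\frac{q^*G^*}{2\omega x\bar x},\qquad\frac{w}{2\omega x\bar x},
$$

each multiplied by $1/\sqrt{2\omega}$. By eq. (A.3), the corresponding pair Hamiltonians, measured from the majoron value $M^2/2\omega$, are

$$
\Delta-\mathcal V,\qquad\Delta+\mathcal V^*,\qquad\Delta-\mathcal V_0,
$$

where $\mathcal V^*X=VX+XV^T$.

At first order the amplitude is the integral over $z$ of $U^\dagger(z)$ acting on the vertex. It is multiplied by a final unitary matrix, which drops out of the sum over flavours. Complex conjugation turns the $\nu\nu$ amplitude into the $\tilde\nu\tilde\nu$ one with $\Delta\to-\Delta$.

Finally, the phase space and the transverse momentum are

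$$
\frac{dE_1\,d^2q}{(2\pi)^3}=\frac{\omega^2x\bar x}{4\pi^2}\,dx\,d\kappa,\qquad|q|^2=2\omega x\bar x\,\kappa .
$$

Including a factor $1/2$ for identical particles, we obtain eq. (10).
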